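\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dist}{dist}

\title[Quantitative approximation of the Griffith functional]{Quantitative approximation of the Griffith functional: polyhedral cracks of polynomial complexity and algebraic rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any dimension $d\ge2$, and for any Borel density with $p$-growth in the symmetrized gradient, every displacement with finite Griffith energy is shown to coincide, outside a set of measure $O(\delta)$, with a displacement whose crack lies in $O(\delta^{-A})$ simplices and whose energy is larger by at most $O(\delta)$. The same holds for bodies with thin voids. As a consequence, the non-local and the phase-field approximations of the Griffith functional $\Gamma$-converge with an algebraic rate $\e^\gamma$. Algebraic error estimates follow for the minimum values of Dirichlet problems and for periodic homogenization. No regularity of the crack and no bound on the displacement are assumed.
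\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the size of the error committed when the Griffith energy
\begin{equation}\label{F}
F(u)=\alpha\int_\Omega W(x,\E u)\dd x+2\beta\,\hd(J_u),\qquad u\in GSBD^p(\Omega),
\end{equation}
is replaced by one of its regularizations. Here $\Omega\subset\R^d$ is a bounded Lipschitz open set, $\E u$ is the symmetrized gradient of the displacement, the jump set $J_u$ is the crack, and $W$ has $p$-growth with $p>1$. The functional \eqref{F} is the basis of the variational theory of brittle fracture \cite{FM}, and its energy space was identified in \cite{DM}.

Since the crack is unknown, computations are carried out on regularized energies with an internal length $\e$. The most common ones are the phase-field functionals of Ambrosio and Tortorelli \cite{AT,BFM}, whose $\Gamma$-convergence to \eqref{F} was proved with increasing generality in \cite{Cha,Iur,CC}. A second family originates in the work of Braides and Dal Maso \cite{BD} and consists of the non-local energies
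\begin{equation}\label{Fe}
F_\e(u)=\frac1\e\int_\Omega f\Big(\e\fint_{B_\e(x)\cap\Omega}W(y,\E u(y))\dd y\Big)\dd x,
\end{equation}
where $f$ has slope $\alpha$ at the origin and limit $\beta$ at infinity. After a first result of Negri \cite{Neg} in $SBD$, Scilla and Solombrino \cite{SS} proved that \eqref{Fe} $\Gamma$-converges in $L^1$ to \eqref{F} for convex homogeneous $W$. We refer to \cite{MS} for heterogeneous materials and to \cite{BDSTV} for recent work on convolution-type energies.

These theorems do not say how small $\e$ must be in order to reach a prescribed accuracy. Their lower bounds rest on compactness. Their upper bounds rest on the density theorems of Chambolle and Crismale \cite{CC} and of Cortesani and Toader \cite{CT}, which resolve the crack down to a scale where it looks flat, and this scale is not controlled by the energy. For minimizers one might turn to regularity theory. However, the available $\e$-regularity theorems concern quadratic densities, and either the plane \cite{FLS} or cracks which are assumed to separate \cite{LL}; see also \cite{Lab} for uniform rectifiability. To our knowledge, no rate of convergence to the Griffith energy was known in any dimension $d\ge2$.

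\emph{Our results:} The main result, Theorem~\ref{thm:poly}, is a quantitative density theorem. Given $u$ with $F(u)\le M$ and $\delta>0$, we find a displacement $w$ with
\[
F(w)\le F(u)+C\delta,\qquad |\{w\neq u\}|\le C\delta,\qquad |\E w|\le C\delta^{-A},
\]
whose crack is contained in at most $C\delta^{-A}$ simplices. The constants do not depend on $u$, and they depend on $W$ only through its growth. The theorem also collapses thin voids into cracks with the sharp surface constant, so that it yields both halves of a $\Gamma$-convergence statement.

We deduce that the non-local and the phase-field energies approximate $F$ with an error $C\e^\gamma$, uniformly on sublevel sets (Theorem~\ref{thm:rate}). The distance between displacements is the measure of the set where they differ. Thus the result holds for the convergence in measure, which is indicated in \cite{SS} as the appropriate one for fracture, and no fidelity term is needed. We also obtain error estimates for Dirichlet problems (Theorem~\ref{thm:dir}), under a star-shapedness condition similar to the one in \cite{CC}, and for periodic brittle composites (Theorem~\ref{thm:hom}), whose qualitative homogenization is studied in \cite{BDV,FPS}. The exponents come from compactness arguments and are not explicit.

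The proof starts by replacing $u$ with an almost minimizer of a penalized problem, as in the selection principle of \cite{CL}. To every ball we attach an excess, which is small if the ball contains almost no crack, or an almost flat and well opened one. For a general $W$ the excess cannot be expected to decay at each point. We show instead that it decays \emph{in total}: the central part of any ball is covered by a bounded number of balls whose excesses add up to half of the original one (Proposition~\ref{prop:decay}). After $|\log_2\delta|$ rounds the total excess is of order $\delta$, and the number of balls is a power of $1/\delta$. The main obstacle in linearized elasticity is the lack of a coarea formula, so that a flat crack cannot be compared with a level set of $u$. We use in its place a calibration built on slices in $2d-1$ tilted directions, which gives a Lipschitz approximation of the crack with an error \emph{linear} in the excess.

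Several ingredients have classical models. The flat case follows De Giorgi's harmonic approximation, used for free discontinuities in \cite{AFP}. A geometric decay of bad sets, obtained there from porosity, appears in \cite{DF}. Lemma~\ref{lem:trunc} is a variant of the Lipschitz truncation of \cite{AF}, the removal of bad cubes is as in \cite{CC}, and the voids in Section~\ref{sec:below} are obtained by adapting a construction of \cite{SS}.

\emph{Outline of the paper:} Section~\ref{sec:prel} collects known results and two lemmas on fields with bounded strain. The theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:decay} contains the decay of the excess, and Section~\ref{sec:poly} the polyhedral approximation. The estimates from below and from above are proved in Sections~\ref{sec:below} and~\ref{sec:above}, where the proofs are concluded.

\section{Notation and preliminary results}\label{sec:prel}

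\subsection{Notation}
Throughout, $d\ge2$, $p>1$ and $p'=p/(p-1)$. We write $x=(x',x_d)$, and $B'_r$ denotes a ball of $\R^{d-1}$. The Lebesgue measure of a subset $S$ of $\R^d$ or $\R^{d-1}$ is $|S|$, and $(S)_r$ is its open $r$-neighbourhood. An \emph{$L$-epigraph} is a rotation of a set $\{x_d>g(x')\}$ with $\mathrm{Lip}\,g\le L$. A \emph{rigid motion} is an affine map with skew-symmetric gradient.

A field is \emph{$\tau$-regular} on an open set if it is continuous there and its distributional symmetrized gradient is bounded by $\tau$. On a ball or a box with sides comparable to $s$, such a field belongs to every $W^{1,q}$, $q<\infty$, and is uniformly within $C\tau s$ of a rigid motion, by the inequalities of Korn and Morrey. In particular, if it is bounded by $2\tau s$ on a fixed proportion of the box, it is bounded by $C\tau s$ on all of it.

\subsection{$GSBD$ functions}
We use the following facts from \cite{DM}. If $u\in GSBD$ and $|\zeta|=1$, then on almost every line of direction $\zeta$ the function $u\cdot\zeta$ is locally $SBV$, has derivative $\E u\,\zeta\cdot\zeta$, and jumps only on $J_u$. At $\hd$-a.e.\ point of a rectifiable set $u$ has one-sided traces, which agree with those of the transversal slices. Moreover $\E u=\E v$ a.e.\ on $\{u=v\}$, and $GSBD$ functions can be pasted along Lipschitz hypersurfaces. The space $GSBD^p$ is defined by $\E u\in L^p$ and $\hd(J_u)<\infty$.

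\begin{thm}[{\cite{CCF}; see \cite[Section 3]{CC} for $GSBD$}]\label{thm:ccf}
Let $Q=(-r,r)^d$, $Q'=(-r/2,r/2)^d$ and $u\in GSBD(Q)$. There are a rigid motion $a$ and a set $N$ with $|N|\le Cr\hd(J_u)$ and $\int_{Q'\sm N}|u-a|\le Cr\int_Q|\E u|$, where $C=C(d)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{CC2}}]\label{thm:cc}
Let $B$ be a ball and let $\|\E u_n\|_{L^p(B)}+\hd(J_{u_n})\le C$. Along a subsequence, there are a Caccioppoli partition $(P_j)$ of $B$, rigid motions $a_n^j$ and $u\in GSBD^p(B)$ such that $u_n-\sum_ja_n^j\chi_{P_j}\to u$ a.e., and $|a_n^i-a_n^j|\to\infty$ a.e.\ for $i\ne j$.
\end{thm}

\subsection{Some lemmas}

\begin{lem}[{\cite[Lemma 1.2]{FMP}}]\label{lem:fmp}
If $(w_n)$ is bounded in $W^{1,p}(B)$, then along a subsequence there are $z_n$, bounded in $W^{1,p}(B)$, such that $|\nabla z_n|^p$ is equi-integrable and $|\{z_n\neq w_n\}|\to0$.
\end{lem}

\begin{lem}[Truncation]\label{lem:trunc}
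There are $c_1\in(0,\frac14)$ and $C$, depending on $d$ and $L$, with the following property. If $G$ is an $L$-epigraph, $u\in GSBD(G\cap B_1)$ and $\tau>0$, there is a $C\tau$-regular field $w$ on $B_{c_1}$ with
\begin{equation}\label{trunc}
|\{w\ne u\}\cap G\cap B_{c_1}|\le\frac C\tau\int_{\{|\E u|>\tau\}}|\E u|+C\hd(J_u)^{\frac d{d-1}}.
\end{equation}
\end{lem}

\begin{proof}
Let $G=\{x_d>g(x')\}$ and let $\eta=\eta(d,L)$ be small. Let $S$ be the set of points $x\in G\cap B_{c_1}$ of approximate continuity of $u$ such that
\[
\int_{G\cap B_r(x)}|\E u|\le2\tau|B_r|,\qquad\hd(J_u\cap B_r(x))\le\eta r^{d-1}\qquad\text{for all }r\le\tfrac12 .
\]
By Vitali's covering lemma, $|G\cap B_{c_1}\sm S|$ is bounded by the right-hand side of \eqref{trunc}. We may thus assume $|S|>0$ and look for $w$ equal to $u$ on $S$.

For $x\in S$ and $r\le\frac14$, the ball $B_{r/(1+L)}(x+re_d)$ lies in $G\cap B_{2r}(x)$. Theorem~\ref{thm:ccf} gives a rigid motion $a_{x,r}$ with $|u-a_{x,r}|\le C\tau r$ on nine tenths of a concentric cube of side $cr$. If $|x-y|+|r-r'|$ is a small multiple of $r$, two such sets overlap in measure at least $cr^d$, and hence
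\begin{equation}\label{chain}
|a_{x,r}-a_{y,r'}|\le C\tau r\quad\text{on }B_{10r}(x).
\end{equation}
We can raise the radius, move the point and lower the radius in a bounded number of such steps. So, for $c_1$ small, \eqref{chain} holds whenever $|x-y|\le10r$, $r/2\le r'\le2r$ and $r\le3c_1$. By approximate continuity $a_{x,r}(x)\to u(x)$ as $r\to0$, and then $|a_{x,r}(x)-u(x)|\le C\tau r$.

For $0<t<c_1$ take a Whitney partition of unity $(\varphi_i)$ on $B_{c_1}$, with bounded overlap, supported in balls $B_{r_i/10}(z_i)$, where $z_i\in B_{c_1}$, $r_i=t+\dist(z_i,S)$ and $|\nabla\varphi_i|\le C/r_i$. Choose $x_i\in S\cap B_{r_i}(z_i)$ and set $w_t=\sum_i\varphi_ia_{x_i,r_i}$. By \eqref{chain} and $\sum_i\nabla\varphi_i=0$ we have $|\E w_t|\le C\tau$, while $|w_t-u|\le C\tau t$ on $S$. By Korn's inequality a subsequence converges uniformly as $t\to0$, and the limit is the required field.
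\end{proof}

Consider a grid of cubes $q$ of side $s$. We denote by $2q$ the closed and by $5q$ the open concentric dilations, and by $q^*$ the concentric ball of radius $3\sqrt d\,s/c_1$. By scaling, and since $\min\{s^d,t^{d/(d-1)}\}\le st$, every $u\in GSBD(q^*)$ has a $C\tau$-regular \emph{truncation} $w_q$ on $5q$ with
\begin{equation}\label{cube}
|\{w_q\ne u\}\cap5q|\le\frac C\tau\int_{q^*\cap\{|\E u|>\tau\}}|\E u|+Cs\,\hd(J_u\cap q^*).
\end{equation}

All our gluing will be done as follows. Let $u$ be a reference field on an open set $V$, and let $\tau>0$. Suppose that to each cube $q$ we assign a member $w_q$ of an indexed family of fields, defined at least on $5q\cap V$. We call $q$ \emph{inner} if all the cubes of the grid within $5q$ receive the same member. We call $q$ \emph{sound} if $5q\subset V$, $w_q$ is $\tau$-regular on $5q$, and $|\{|w_q-u|>\tau s\}\cap5q|\le s^d$. Let $R$ be the union of the sets $2q$ which meet $V$ and for which $q$ is neither inner nor sound. Take a partition of unity with $\mathrm{supp}\,\varphi_q\subset2q$ and $|\nabla\varphi_q|\le C/s$. The \emph{patch} is the field
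\[
w=\chi_{V\sm R}\sum_q\varphi_qw_q .
\]

\begin{lem}[Patching]\label{lem:patch}
Near each $x\in V\sm R$, either $w=w_q$ for an inner cube $q$ with $x\in2q$, or $w$ is $C\tau$-regular. In the second case the fields $w_q$ with $x\in2q$ differ pairwise by at most $C\tau s$ on a box with sides at least $3s$.
\end{lem}

\begin{proof}
If one of the cubes with $x\in2q$ is inner, all of them carry the same field. Otherwise all of them are sound. For two of them, $5q\cap5q'$ is a box with sides at least $3s$, on which $|w_q-w_{q'}|\le2\tau s$ outside a set of measure $2s^d$. Hence $|w_q-w_{q'}|\le C\tau s$ on the box, and we conclude because $\sum_q\nabla\varphi_q=0$.
\end{proof}

\section{The models and main results}\label{sec:main}

Let $\Omega$ be a bounded Lipschitz open set, let $\alpha,\beta>0$, and let $W$ be a Borel function with
\begin{equation}\label{W}
c|Z|^p\le W(x,Z)\le C(1+|Z|^p)\qquad\text{for }Z\in\R^{d\times d}_{sym}.
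\end{equation}
Fix $\sigma\in(0,1]$. We assume that $f:[0,\infty)\to[0,\beta]$ is nondecreasing and
\begin{equation}\label{f}
|f(t)-\alpha t|\le Ct^{1+\sigma}\ \text{ for }t\le1,\qquad\beta-f(t)\le Ct^{-\sigma}\ \text{ for }t\ge1;
\end{equation}
an example is $f(t)=\min\{\alpha t,\beta\}$. On $W^{1,p}(\Omega;\R^d)$ we consider \eqref{Fe} and
\[
AT_\e(u)=\inf_{v\in H^1(\Omega;[0,1])}\int_\Omega\Big(\alpha(v^2+k_\e)W(x,\E u)+\beta\frac{(1-v)^2}\e+\beta\e|\nabla v|^2\Big)\dd x,
\]
where $0\le k_\e\le\e^{p-1+\sigma}$. The symbol $G_\e$ stands for either $F_\e$ or $AT_\e$.

A \emph{configuration} is a triple $\uu=(u,E,D)$, where $u\in GSBD(\Omega)$, $E\subset D\subset\Omega$ are measurable, $E$ has finite perimeter and $u=0$ on $E$. One should think of $E$ as a void and of $D$ as a damaged zone. As in the relaxation of energies with voids \cite{CF}, cracks are counted twice. We set
\begin{gather*}
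\mu=\hd\llcorner(\partial^*E\cap\Omega)+2\hd\llcorner(J_u\sm\partial^*E),\\
\mathcal F(\uu)=\alpha\int_{\Omega\sm D}W(x,\E u)\dd x+\beta\mu(\Omega),
\end{gather*}
and we call $\int_D(1+|\E u|)\dd x$ the \emph{defect} of $\uu$. Every $u\in GSBD^p(\Omega)$ gives a configuration $(u,\emptyset,\emptyset)$ with defect zero and energy $F(u)$.

A field $w$ is \emph{polyhedral of complexity $T$} if it comes with at most $T$ closed $(d-1)$-simplices $S_i$ of diameter at most $1$, with union $K$, such that $w$ is $T$-regular on $\Omega\sm K$ and belongs to $W^{1,p}(\Omega\sm K)\cap L^\infty$. We then put
\[
F^\sharp(w)=\alpha\int_\Omega W(x,\E w)\dd x+2\beta\sum_i\hd(S_i)\ \ge\ F(w).
\]

In the statements below, the exponents $A,\gamma>0$ depend only on $d,p,\alpha,\beta,\sigma$, the constants in \eqref{W} and the Lipschitz constant of $\partial\Omega$. The constant $C$ may also depend on $\Omega$, $f$ and $M$, and in Theorem~\ref{thm:dir} on $U$ and $u_0$. We always take $\delta,\e\in(0,1)$.

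\begin{thm}\label{thm:poly}
Let $\uu$ be a configuration with $\mathcal F(\uu)\le M$ and defect at most $\delta^A$. There is a polyhedral field $w$ of complexity $C\delta^{-A}$ such that
\[
F^\sharp(w)\le\mathcal F(\uu)+C\delta,\qquad|\{w\ne u\}|\le C\delta .
\]
One can also require $|w|\le C\delta^{-A}$, if the last estimate is replaced by $|\{w\ne u,\ |u|\le1/\delta\}|\le C\delta$.
\end{thm}

\begin{thm}\label{thm:rate}
Under assumptions \eqref{W} and \eqref{f} the following hold.
\begin{enumerate}
\item[(i)] If $G_\e(u)\le M$, there is $w\in GSBD^p(\Omega)$ with
\[
F(w)\le G_\e(u)+C\e^\gamma,\qquad|\{w\ne u\}|\le C\e^\gamma .
\]
\item[(ii)] If $F(u)\le M$, there is $w\in W^{1,p}(\Omega;\R^d)$ with
\[
G_\e(w)\le F(u)+C\e^\gamma,\qquad|\{w\ne u\}|\le C\e^\gamma .
\]
For $AT_\e$ with $k_\e>0$, the last set is to be replaced by $\{w\neq u,\ |u|\le M\}$.
\end{enumerate}
\end{thm}

To state the result on Dirichlet problems, let $\Omega=\Omega_1\times\Omega_2\subset\R^{d-l}\times\R^l$, $1\le l\le d$. Let $U=\Omega_1\times U_2$, where the open set $U_2\subset\subset\Omega_2$ is star-shaped with respect to a ball. The displacement is prescribed on $\Omega\sm U$. For $l=d$ the body $U$ is clamped on its whole boundary. For $l=1$ it is a prismatic specimen gripped at its ends.

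\begin{thm}\label{thm:dir}
Assume in addition that $W$ is convex and independent of $x$, and let $u_0\in W^{1,\infty}(\R^d;\R^d)$. Then
\[
\Big|\inf\{G_\e(u):u=u_0\text{ on }\Omega\sm U\}-\inf\{F(u):u=u_0\text{ on }\Omega\sm U\}\Big|\le C\e^\gamma .
\]
\end{thm}

\begin{thm}\label{thm:hom}
Let $W(y,Z)$ satisfy \eqref{W}, be $\mathbb Z^d$-periodic in $y$ and convex in $Z$. Let $F^\e$ and $F^{\hom}$ be the functionals \eqref{F} with densities $W(x/\e,Z)$ and
\[
W_{\hom}(Z)=\min\Big\{\int_{(0,1)^d}W(y,Z+\E\phi)\dd y:\ \phi\in W^{1,p}_{loc}\text{ periodic}\Big\}.
\]
If $F^\e(u)\le M$, there is $w$ with $F^{\hom}(w)\le F^\e(u)+C\e^\gamma$ and $\int_\Omega\min\{|w-u|,1\}\le C\e^\gamma$. The same holds with $F^\e$ and $F^{\hom}$ interchanged.
\end{thm}

\section{Decay of the excess}\label{sec:decay}

\subsection{Quasiminimizers and their excess}
We first fix some constants. For each $b\ne0$ choose unit vectors $\zeta_1,\dots,\zeta_{2d-1}\in B_{1/10}(e_d)$ such that any $d$ of them are independent, none is orthogonal to $b$, and $e_d$ lies in the cone $\mathcal C=\{\sum_{i\le d}t_i\zeta_i:t_i>0\}$. By compactness of the sphere, finitely many families suffice, and we may assume that for some $\kappa_1=\kappa_1(d)\in(0,\frac1{100})$:
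\begin{itemize}
\item $|b\cdot\zeta_i|\ge\kappa_1|b|$ for all $i$, and $B_{5\kappa_1}(e_d)\subset\mathcal C$;
\item every unit vector $\nu\in B_{\kappa_1}(e_d)$ can be written as $\sum_{i=1}^{2d-1}\lambda_i\zeta_i$ with $\kappa_1\le\lambda_i\le2$.
\end{itemize}
Let $L\ge1/\kappa_1$ be such that $\Omega$ coincides with an $L$-epigraph in each sufficiently small ball. Let $c_1$ be given by Lemma~\ref{lem:trunc}, let $c_0=c_1/800$, and let $\kappa>0$ be small in terms of these data. The \emph{core} of $B_r(x)$ is $B_{c_0r}(x)$. A \emph{refinement} of a ball $B$ is a finite family of balls contained in $B$ whose cores cover the closed core of $B$.

For a configuration with finite energy we write $\Sigma=(J_u\cup\partial^*E)\cap\Omega$, with normal $\nu_\Sigma$, and $\xi=|\E u|\chi_{\Omega\sm D}$. The constants $c_*,C_*$ below will depend only on $\alpha$, $\beta$ and \eqref{W}.

\begin{defn}
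Let $\Lambda,\omega>0$, and let $B$ be a ball in which $\Omega$ coincides with an $L$-epigraph. We say that $\uu$ is a \emph{$(\Lambda,\omega)$-quasiminimizer} in $B$ if its defect is at most $\omega$ and
\begin{equation}\label{QM}
\int\psi\dd\mu+c_*\!\int_\Delta\psi\,\xi^p\le2\!\int_{J_v}\!\psi\dd\hd+C_*\!\int_\Delta\psi\,(|\E v|^p+\Lambda)+2\!\int_\Delta|\nabla\psi|+\omega
\end{equation}
for all $\psi\in C_c^\infty(B;[0,1])$ and all $v$ of class $GSBD^p$ in the part of $\Omega$ near $\mathrm{supp}\,\psi$. Here $\Delta=\{v\ne u\}\cup E\subset\Omega$.
\end{defn}

Set $m=\mu+c_*\xi^p\mathcal L^d$. The choice $v=0$ gives, for $\Lambda r\le1$ and $B_{3r/2}(x)\subset B$,
\begin{equation}\label{upper}
m(B_r(x))\le Cr^{d-1}+\omega .
\end{equation}

Fix a radially nonincreasing $\varphi\in C_c^\infty(B_1;[0,1])$ with $\varphi=1$ on $B_{1/2}$, and let $\varphi_B$ be its rescaling to $B=B_r(x)$. We define
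\[
Y^0(B)=\mu(B)+\int_{B\cap\{\xi^p>1/r\}}\xi^p .
\]
If $B\subset\Omega$, consider triples $(a,b,\nu)$ made of a rigid motion, a vector with $|b|\ge r^{1/p'}$ and a unit vector. Each of them determines two phases
\[
P^\pm=\{y\in B\sm E:\ |u(y)-a(y)\mp b|\le\kappa|b|,\ \pm(y-x)\cdot\nu>-\kappa r\}
\]
and a \emph{flat excess}
\begin{equation}\label{flat}
\Big(\int\varphi_B\dd\mu+2\int_{P^+}\partial_\nu\varphi_B\Big)_++\frac{|B\sm(P^+\cup P^-)|}r+\int_B\xi^p+\Lambda r^d .
\end{equation}
Let $Y^1(B)$ be the infimum of \eqref{flat}, with $Y^1(B)=\infty$ if $B\not\subset\Omega$. The \emph{excess} is
\[
Y(B)=\min\{Y^0(B),\,Y^1(B),\,r^{d-1}\}.
\]
For $r\le1$, the rescaling $u\mapsto r^{-1/p'}u(x+r\,\cdot)$ turns a $(\Lambda,\omega)$-quasiminimizer into a $(\Lambda r,\omega r^{-d})$-quasiminimizer, and multiplies $m$ and the excesses by $r^{1-d}$. These notions are also invariant under rotations. In this section the domain may vary along sequences, and constants depend only on $d,p,L,c_*,C_*$.

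\begin{prop}\label{prop:decay}
There is $N$ with the following property. If $\uu$ is a $(\Lambda,\omega)$-quasiminimizer in $B_1$ with $\Lambda\le1$ and $N\omega\le Y(B_1)^3$, then $B_1$ has a refinement $(B^j)$ by at most $N$ balls, of radii at least $1/N$, such that
\[
\sum_jY(B^j)\le\tfrac12Y(B_1).
\]
\end{prop}

\subsection{Balls with a small crack}

\begin{lem}\label{lem:small}
For every $\delta>0$ there are $\eta>0$ and a refinement $(B^j)$ of $B_1$ such that $\sum_jY^0(B^j)\le\delta y$ for every $(\Lambda,\omega)$-quasiminimizer in $B_1$ with $\Lambda\le1$, $Y^0(B_1)\le y\le\eta$ and $\omega\le\eta y$.
\end{lem}

\begin{proof}
Let $T>1$. By Fubini's theorem $\int_1^T\tau^{p-2}\int_{B_1\cap\{\xi>\tau\}}\xi\dd x\dd\tau\le Cy$. Hence some $\tau\in[1,T]$ satisfies $\tau^{p-1}\int_{B_1\cap\{\xi>\tau\}}\xi\le Cy/\log T$. Let $v$ be the field given by Lemma~\ref{lem:trunc} for this $\tau$. Then
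\[
\tau^p|\Delta\cap B_{c_1}|\le\frac{Cy}{\log T}+CT^p\big(y^{\frac d{d-1}}+\omega\big).
\]
Since $|\E v|\le CT$, the set $\Delta$ contains $\{\xi>CT\}\cap B_{c_1}$ up to a null set. So \eqref{QM} gives
\[
\mu(B_{2c_0})+\int_{B_{2c_0}\cap\{\xi>CT\}}\xi^p\le Cy\Big(\frac1{\log T}+T^p\eta^{\frac1{d-1}}\Big).
\]
Take a refinement with bounded overlap by balls of radius $\theta\le(CT)^{-p}$ contained in $B_{2c_0}$. It remains to choose $T$ large and then $\eta$ small.
\end{proof}

\subsection{Balls with a flat crack}
We begin with the calibration. Let $B_1\subset\Omega$, let $\uu$ have defect at most $\omega$, and fix a rigid motion $a$ and $|b|\ge1$. With $\Theta(t)=\max\{-1,\min\{2t,1\}\}$, set
\[
\phi_i=\chi_{B_1\sm E}\,\Theta\Big(\frac{(u-a)\cdot\zeta_i}{b\cdot\zeta_i}\Big).
\]
On almost every line of direction $\zeta_i$, the function $\phi_i$ jumps by at most $1$ on $\partial^*E$ and by at most $2$ on the rest of $\Sigma$, and $a\cdot\zeta_i$ is constant. Therefore the measure
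\[
\ex_i=|\nu_\Sigma\cdot\zeta_i|\,\mu+\tfrac2{\kappa_1}|\E u|\chi_{\{|\phi_i|<1\}}\mathcal L^d-D_{\zeta_i}\phi_i
\]
is nonnegative, and so are its one-dimensional slices. For a unit vector $\nu=\sum\lambda_i\zeta_i\in B_{\kappa_1}(e_d)$ we put
\begin{equation}\label{coerc}
\ex_\nu:=\Big(1-\sum_i\lambda_i|\nu_\Sigma\cdot\zeta_i|\Big)\mu+\sum_i\lambda_i\ex_i\ \ge\ c\,(1-|\nu_\Sigma\cdot\nu|)\,\mu+c\sum_i\ex_i .
\end{equation}
To check the inequality, write $\sum\lambda_i|\nu_\Sigma\cdot\zeta_i|=\nu_\Sigma\cdot\sum\pm\lambda_i\zeta_i$. This equals $|\nu_\Sigma\cdot\nu|$ if the signs agree, and is at most $1-c$ otherwise, because $\zeta_i\cdot\zeta_j\ge\frac12$.

Let $\psi\in C_c^1(B_1)$, and let $P,Z$ be sets such that $\phi_i=2\chi_P-1$ on $\mathrm{supp}\,\psi\sm Z$ for all $i$. Integration by parts and H\"older's inequality give
\begin{equation}\label{calib}
\Big|\int\psi\dd\mu+2\!\int_P\partial_\nu\psi-\!\int\psi\dd\ex_\nu\Big|\le C\|\psi\|_{C^1}\big(|Z|+|Z|^{\frac1{p'}}\|\xi\|_{L^p(B_1)}+\omega\big).
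\end{equation}
Since $\kappa\le\kappa_1/2$, this applies to $P=P^+$ and $Z=B_1\sm(P^+\cup P^-)$.

\begin{lem}[Lipschitz approximation]\label{lem:lip}
There is $X_0\in(0,1)$ with the following property. Assume that $(a,b,e_d)$ has flat excess at most $X\le X_0$ in $B_1$, and that $\omega\le X^3$. Let $B'=B'_{1/100}$. There are $L$-Lipschitz functions $g^-\le g^+$ and a set $N'\subset B'$ with $|N'|\le CX$ such that
\begin{enumerate}
\item[(a)] $|g^\pm|\le4\kappa$ on $B'$ and $\int_{B'}|\nabla g^\pm|^2\le CX$;
\item[(b)] $\mu(B_{1/100}\cap\{\pm(x_d-g^\pm(x'))>0\})\le CX$;
\item[(c)] $\mu\ge\sum_\pm\hd\llcorner\,\mathrm{graph}(g^\pm|_{B'\sm N'})$, and $g^+-g^-\le C\omega/X$ on $B'\sm N'$.
\end{enumerate}
\end{lem}

\begin{proof}
Orient $\Sigma$ so that $\nu_\Sigma\cdot e_d\ge0$, and let $Z=B_1\sm(P^+\cup P^-)$. By \eqref{coerc}, and \eqref{calib} with $\psi=\varphi$,
\begin{equation}\label{tilt}
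\int_{B_{1/2}}(1-\nu_\Sigma\cdot e_d)\dd\mu+\sum_i\ex_i(B_{1/2})\le CX .
\end{equation}

\textbf{Step 1: good chords.} Consider the chords $I$ of $B_{1/2}$ of direction $\zeta_i$ which meet $B_{1/8}$, parametrized by their projection $\pi_i$ onto $\zeta_i^\perp$. Let $n_i$ be the number of points of $\Sigma$ on $I$, counted with the density of $\mu$. The slice of $\ex_i$ on $I$ has mass at least $(n_i-2)_+$, so $\int(n_i-2)_+\le CX$. Call $I$ \emph{good} if the slicing properties of $u$ and $E$ hold on it and
\[
n_i\le2,\qquad\int_I|\E u|\le\kappa,\qquad\mathcal H^1(I\cap Z)\le\kappa,\qquad\mathcal H^1(I\cap E)\le\omega/X .
\]
By Chebyshev's inequality, the other chords form a set $S_i\subset\zeta_i^\perp$ with $|S_i|\le CX$. Let $N_0$ be the union of these chords over all $i$.

A good chord meets $P^-$ in positive length at heights in $(-3\kappa,-\kappa)$, and $P^+$ at heights in $(\kappa,3\kappa)$. In between it must meet $\Sigma$, since $|b\cdot\zeta_i|\ge\kappa_1|b|\gg\kappa|b|$, and it crosses $\partial^*E$ an even number of times. So $I\cap\Sigma$ lies in $\{|x_d|\le3\kappa\}$, and is either one point of density $2$ or the two endpoints of the segment $I\cap E$. Above $I\cap\Sigma$ we have $|(u-a-b)\cdot\zeta_i|\le2\kappa|b|$, and below it $|(u-a+b)\cdot\zeta_i|\le2\kappa|b|$. In particular $\phi_i$ is nondecreasing on $I$, with values in $\{-1,0,1\}$.

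At a.e.\ point of $B_{1/8}\sm(N_0\cup E)$, at least $d$ of the $2d-1$ signs $\phi_i$ agree. Then $|u-a\mp b|\le C\kappa|b|$ there, and all the signs agree. Set $\phi=\phi_1$. After adding a null set to $N_0$, we have
\begin{equation}\label{mono}
\phi(x)\le\phi(x+t\zeta_i)\qquad\text{if }t>0\text{ and }x,\ x+t\zeta_i\in B_{1/8}\sm N_0 .
\end{equation}

\textbf{Step 2: good points.} Let $\eta=\eta(d)$ be small. Let $S_i^*$ be the union of $S_i$ and the set where the maximal function of $\chi_{S_i}$ exceeds $\eta$, so that $|S_i^*|\le CX$. Let $\Sigma_0$ consist of the points $x\in\Sigma\cap B_{1/40}$ such that $|\nu_\Sigma-e_d|\le\frac1{10}$, $\pi_ix\notin S_i^*$ for all $i$, and the traces $\phi^\pm(x)$ agree with those of the slice of direction $\zeta_1$. Since $\int_{S_i^*}n_i\le2|S_i^*|+CX$, the area formula and \eqref{tilt} yield
\begin{equation}\label{offgood}
\mu(B_{1/40}\sm\Sigma_0)\le CX .
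\end{equation}
Moreover $|N_0\cap B_r(x)|\le C\eta r^d$ for all $x\in\Sigma_0$ and $r>0$. We claim that
\begin{equation}\label{order}
x,y\in\Sigma_0,\quad|y'-x'|<\kappa_1(y_d-x_d)\qquad\Longrightarrow\qquad\phi^+(x)\le\phi^-(y).
\end{equation}

Call $k\in\{-1,0,1\}$ a \emph{value} of a ball if $\phi=k$ on at least a quarter of it. Let $x\in\Sigma_0$, and let $B,\tilde B\subset B_{5r}(x)\cap B_{1/20}$ be balls of radii at least $\kappa_1r/2$ with $\tilde B-B\subset\mathcal C$. For $\eta$ small, each of them has a value. Join $z\in B$ to $\tilde z\in\tilde B$ by the path which moves successively in the directions $\zeta_1,\dots,\zeta_d$. It stays in $B_{11r}(x)\cap B_{1/8}$. In the basis $\zeta_1,\dots,\zeta_d$, each vertex takes some coordinates from $z$ and the others from $\tilde z$. So, for $(z,\tilde z)$ uniformly distributed, its law has density at most $Cr^{-d}$. By \eqref{mono}, the event $\phi(z)>\phi(\tilde z)$ has probability at most $C\eta<\frac1{16}$. Hence no value of $B$ exceeds a value of $\tilde B$.

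Now let $B^\pm(x,r)=B_{\kappa_1r}(x\pm re_d)$ and $r=(y_d-x_d)/3$. The previous observation applies to consecutive balls of the chain
\[
B^+(x,2^{-k}r),\dots,B^+(x,r/2),\ B^+(x,r),\ B^-(y,r),\ B^-(y,r/2),\dots,B^-(y,2^{-k}r).
\]
For large $k$ the only values of the two end balls are $\phi^+(x)$ and $\phi^-(y)$. This proves \eqref{order}.

\textbf{Step 3: the graphs.} Let $\Sigma^\pm=\{x\in\Sigma_0:\phi^\pm(x)=\pm1\}$. By Step 1, $\mu\llcorner\Sigma_0=\sum_\pm\hd\llcorner\Sigma^\pm$ and $\phi^-\le0\le\phi^+$ on $\Sigma_0$. Define
\[
g^+(z')=\inf_{x\in\Sigma^+}\Big(x_d+\frac{|z'-x'|}{\kappa_1}\Big),\qquad g^-(z')=\sup_{x\in\Sigma^-}\Big(x_d-\frac{|z'-x'|}{\kappa_1}\Big).
\]
By \eqref{order}, no point of $\Sigma_0$ lies strictly above $g^+$ or strictly below $g^-$. It follows that $\Sigma^\pm\subset\mathrm{graph}\,g^\pm$ and $g^-\le g^+$, and \eqref{offgood} gives (b).

Let $\pi$ be the vertical projection. Take $\psi=\psi_0(x')\psi_1(x_d)$, with cut-off functions equal to $1$ up to radius $\frac1{100}$ and supported within radius $\frac1{80}$. Outside $\{|x_d|\le\kappa\}\cup Z$ the set $P^+$ coincides with the upper half-ball. Hence \eqref{calib}, \eqref{offgood} and \eqref{tilt} give
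\[
2\int\psi_0-CX\le\int\psi\dd\mu\le\sum_\pm\int_{\pi\Sigma^\pm}\psi_0+CX .
\]
Thus $|B'\sm\pi\Sigma^\pm|\le CX$. Together with \eqref{tilt} and $\Sigma_0\subset\{|x_d|\le3\kappa\}$, this proves (a) for $X_0$ small.

Finally, let $x\in\Sigma^+$ with $x'\in B'$. The lowest point of $\Sigma$ on its chord of direction $\zeta_1$ is within $\omega/X$ of $x$. By \eqref{offgood}, that point belongs to $\Sigma^-$, except for a set of $x$ of $\hd$-measure at most $CX$. When it does, $g^+(x')-g^-(x')\le C\omega/X$. This gives (c).
\end{proof}

Write $g=g^+$ and $G=\{x_d>g(x')\}$. By (c) and the Lipschitz bound, $g^+-g^-\le CX^{1/(d-1)}$ on $B'$, and so $\int_{B'}(g^+-g^-)\le CX^{d/(d-1)}$. We apply Lemma~\ref{lem:trunc} in $B_{1/100}$, above $g^+$ and below $g^-$. For each $\tau\ge1$ we get $C\tau$-regular fields $w^\pm$ on $B_{8c_0}$ with
\begin{equation}\label{twophase}
\big|B_{8c_0}\cap\{u\ne w^+\chi_G+w^-\chi_{G^c}\}\big|\le C\big(\tau^{-p}X+X^{\frac d{d-1}}\big).
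\end{equation}

\begin{lem}\label{lem:flat}
Let $\uu_n$ be $(\Lambda_n,\omega_n)$-quasiminimizers in $B_1$ with $Y_n^1(B_1)<X_n\to0$ and $\omega_n\le X_n^3$. For every $\delta>0$ there are a subsequence and a refinement $(B^j)$ of $B_1$ with $\limsup_nX_n^{-1}\sum_jY_n(B^j)\le\delta$.
\end{lem}

\begin{proof}
We often omit the index $n$, and we pass to subsequences freely. After a rotation, some $(a,b,e_d)$ has flat excess at most $X$. Note that $\Lambda\le X$.

\textbf{Step 1: the two phases.} Use \eqref{twophase} with $\tau^p=X^{-1/(d-1)}$. The exceptional set has measure at most $CX^{d/(d-1)}$. Hence the integral of $|\E w^\pm|^p$ on the corresponding side of the graph is at most $CX$. The graph splits the cylinder $B'_{4c_0}\times(-4c_0,4c_0)$ into two uniformly Lipschitz domains, on which Korn's inequality holds with a uniform constant \cite{DuM}. We subtract rigid motions $a^\pm$ and extend by the reflection $(x',x_d)\mapsto(x',2g(x')-x_d)$. Redefining $w^\pm$ on the opposite side in this way, we obtain
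\begin{equation}\label{korn}
\|w^\pm-a^\pm\|^p_{W^{1,p}(B_{3c_0})}\le CX .
\end{equation}
By the Sobolev embedding into some $L^q$, $q>p$,
\begin{equation}\label{close}
|u-a^+\chi_G-a^-\chi_{G^c}|\le\kappa/10\quad\text{in }B_{3c_0},\text{ outside a set of measure }o(X).
\end{equation}
Comparing with the definition of $P^\pm$, we find $|a^\pm-a\mp b|\le2\kappa|b|$ on a fixed proportion of $B_{3c_0}$. Hence $|a^\pm-a\mp b|\le C\kappa|b|$ on $B_{3c_0}$, with $C$ independent of $\kappa$. Therefore \eqref{calib} holds for $\psi\in C_c^1(B_{3c_0})$, with $P=G$ and with right-hand side $o(X)$.

\textbf{Step 2: lower bound.} Let $t_n$ be the mean of $g_n$ on $B'$. By Lemma~\ref{lem:lip}(a), $g_n$ converges uniformly on $B'$ to a constant $t$ with $|t|\le4\kappa$, and $h_n=(g_n-t_n)/\sqrt X\rightharpoonup h$ in $H^1(B')$. The measures $\ex_{e_d}/X$ are bounded on $B_{1/2}$ by \eqref{calib}; let $\ex$ be their weak$^*$ limit. For $\ell\in\R^{d-1}$ let $\nu_n$ be the unit vector in the direction $(-\sqrt X\ell,1)$. Then
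\[
-\int_G\partial_{\nu_n}\psi=\int\psi(x',g_n)\frac{1+X\ell\cdot\nabla h_n}{\sqrt{1+X|\ell|^2}}\dd x' .
\]
Using \eqref{calib} for $\nu=e_d$, we deduce that for $\psi\in C_c^1(B_{3c_0})$
\begin{equation}\label{limit}
\frac1X\Big(\int\psi\dd\mu+2\int_G\partial_{\nu_n}\psi\Big)\to\int\psi\dd\ex+\int\psi(x',t)\big(|\ell|^2-2\ell\cdot\nabla h\big)\dd x' .
\end{equation}
By \eqref{calib} for $\nu=\nu_n$, the limit is nonnegative when $\psi\ge0$. Since $\ell$ is arbitrary, with $\Pi=\{x_d=t\}$ we get
\begin{equation}\label{lower}
\ex\ge|\nabla h|^2\,\hd\llcorner\Pi\qquad\text{in }B_{3c_0}.
\end{equation}

\textbf{Step 3: upper bound.} Let $\Upsilon$ be the weak$^*$ limit in $B_{3c_0}$ of the measures $|\nabla h_n|^2\hd\llcorner\Pi+X^{-1}\sum_\pm|\E w^\pm|^p\mathcal L^d$. Choose $B=B_\rho(te_d)$ with $2c_0<\rho<\frac52c_0$ and $\Upsilon(\partial B)=0$. Let $k$ be the harmonic function on $B'_\rho$ with $k-h\in H_0^1$. Let
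\[
\chi=\lim_{\theta\to0}\limsup_n\sup\Big\{\frac1X\int_S\xi^p:\ S\subset B_{3c_0/2},\ |S|\le\theta\Big\}.
\]
Apply Lemma~\ref{lem:fmp} to $(w^\pm-a^\pm)/X^{1/p}$. We get fields $z^\pm$ such that $|\E z^\pm|^p/X$ is equi-integrable and $|\{z^\pm\ne w^\pm\}|\to0$. By Rellich's theorem, $\int|z^\pm-w^\pm|^p=o(X)$.

Let $\eta\in C_c^\infty(B;[0,1])$ equal $1$ on $B_{\rho-s}(te_d)$, with $s$ small and $|\nabla\eta|\le2/s$. Let $\psi\in C_c^\infty(B;[0,1])$ equal $1$ near $\mathrm{supp}\,\eta$. Set
\[
\tilde h_n=h_n+\eta(\cdot,t)(k-h_n),\qquad v^\pm=w^\pm+\eta(z^\pm-w^\pm).
\]
We test \eqref{QM} with the field $v$ equal to $v^+$ above and to $v^-$ below the graph of $t_n+\sqrt X\tilde h_n$. This graph tends uniformly to $\Pi$. So $|\Delta\cap B|\to0$, $\int_\Delta|\nabla\psi|=o(X)$, and for large $n$
\[
2\int_{J_v}\psi\dd\hd\le2\int\psi(x',g_n)\dd x'+X\int_{B'_\rho}|\nabla\tilde h_n|^2 .
\]
By the properties of $z^\pm$,
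\[
\limsup_n\frac1X\int_\Delta\psi|\E v|^p\le C\Upsilon(\overline B\sm B_{\rho-s}(te_d)),\qquad\limsup_n\frac1X\int_\Delta\psi\,\xi^p\ge\chi ;
\]
for the second inequality, note that $\xi\le|\E z^+|+|\E z^-|$ on $\{\eta=1\}\sm\Delta$. Write $\tilde h_n=[h+\eta(k-h)]+(1-\eta)(h_n-h)$. The last term tends weakly to zero, and the upper limit of its Dirichlet energy is at most $C\Upsilon(\overline B\sm B_{\rho-s}(te_d))$. The bracket tends to $k$ in $H^1$ as $s\to0$, by Hardy's inequality. We divide \eqref{QM} by $X$, use \eqref{limit} with $\ell=0$, and let $n\to\infty$ and then $s\to0$. The result is
\[
\ex(B)+c_*\chi\le\int_{B'_\rho}|\nabla k|^2\le\int_{B'_\rho}|\nabla h|^2 .
\]
In view of \eqref{lower}, we conclude that $h=k$ is harmonic, $\chi=0$, and $\ex=|\nabla h|^2\hd\llcorner\Pi$ in $B$.

\textbf{Step 4: the refinement.} For small $\theta$, cover $\overline B_{c_0}\cap(\Pi)_{c_0\theta/2}$ by the cores of $O(\theta^{1-d})$ balls $B^j=B_\theta(x_j)$, with $x_j\in\Pi$ and bounded overlap. Cover the rest of $\overline B_{c_0}$ by the cores of finitely many balls of radius $c_0\theta/4$ centred in it. These last balls stay away from $\Pi$, so their $Y^0$ is $o(X)$ by Step 3.

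In $B^j$ we use the triple given by $a'=\frac12(a^++a^-)$, by $b'=\frac12(a^+-a^-)(x_j)$, and by $\nu_n$ with $\ell=\nabla h(x_j')$. We have $|b'|\ge|b|/2\ge\frac12$, and $|a^\pm-a'\mp b'|\le C\theta|b|$ on $B^j$. By \eqref{close}, for $\theta$ small the new phases differ from $G$ and $G^c$ by sets of measure $o(X)$. By \eqref{limit}, the first term of \eqref{flat}, divided by $X$, tends to $\int_\Pi\varphi_{B^j}|\nabla h-\ell|^2\le C\theta^{d+1}$. Summing over all the balls,
\[
\limsup_n\frac1X\sum_jY_n(B^j)\le C\theta^2+C\theta+C\limsup_n\frac1X\int_{B_{3c_0/2}\cap(\Pi)_\theta}\xi^p .
\]
The right-hand side tends to $0$ with $\theta$, because $\chi=0$.
\end{proof}

\subsection{Arbitrary balls}

\begin{lem}\label{lem:blow}
Let $\uu_k$ be $(\Lambda_k,\omega_k)$-quasiminimizers in $B_3$, on domains $\Omega_k$, with $\Lambda_k,\omega_k\to0$. Let $\Pi$ be a hyperplane through $0$, and let $a_k$ be a rigid motion on each side of $\Pi$. Assume that $\partial\Omega_k\cap B_2\subset(\Pi)_{o(1)}$ and that $(u_k-a_k)\chi_{\Omega_k}\to0$ in measure on $B_2$. Then $\limsup_km_k(B_1)\le2|B_1'|$. If each $a_k$ is a single rigid motion, then $m_k(B_1)\to0$.
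\end{lem}

\begin{proof}
Extend $u_k$ by $a_k$ outside $\Omega_k$. Fix $\rho\in(1,2)$, a small $s$, and $\tau^p=s^{-1/2}$. By \eqref{upper} there is a shell $S=(\partial B_t)_{C's}\subset B_\rho\sm B_1$, depending on $k$, with $m_k(S)\le C_\rho s$. Here $C'$ is a large fixed constant. Assign $a_k$ to the cubes of side $s$ centred in $B_t$, and the truncation of $u_k$ to the other cubes. Let $v$ be the patch on $B_{t+6\sqrt ds}$, with reference field $u_k$ and parameter $C\tau$.

The relevant cubes which are not inner satisfy $q^*\subset S$. At most $Cs^{2-d}$ of them have $\dist(q^*,\Pi)<s$. Among the others, those carrying $a_k$ are sound for large $k$. For those carrying a truncation, \eqref{cube} gives
\[
\sum_q|\{w_q\ne u_k\}\cap5q|\le C(\tau^{-p}+s)m_k(S)+C\omega_k\le C_\rho s^{3/2}.
\]
Hence $R$ consists of at most $C_\rho s^{3/2-d}$ cubes.

Take $\psi=1$ on $B_{t+4\sqrt ds}$, supported in $B_{t+5\sqrt ds}$, with $|\nabla\psi|\le C/s$. Each of the quantities $\hd(\partial R)$, $\int_\Delta|\nabla\psi|$ and $\int\psi|\E v|^p$ is at most $C_\rho\sqrt s$. Since $\xi_k=0$ a.e.\ on $B_1\sm\Delta$, \eqref{QM} gives
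\[
m_k(B_1)\le2\hd(J_{a_k}\cap B_\rho)+C_\rho\sqrt s+o(1).
\]
Let $k\to\infty$, $s\to0$ and $\rho\to1$.
\end{proof}

\begin{lem}\label{lem:any}
Let $\uu_n$ be $(\Lambda_n,\omega_n)$-quasiminimizers in $B_1$ with $\Lambda_n\le1$ and $\omega_n\to0$. Along a subsequence, $\limsup_n\sum_jY_n(B^j)$ can be made arbitrarily small by the choice of a refinement $(B^j)$ of $B_1$.
\end{lem}

\begin{proof}
\textbf{Step 1: compactness.} We may assume that the epigraphs describing the domains converge locally uniformly to an $L$-epigraph $G$. By \eqref{upper} we may also assume that $m_n\to m$ weakly$^*$ in $B_{1/2}$. Extend $u_n$ by zero outside its domain. Patch its truncations on $B_{1/4}$, with $s=\omega_n$ and $\tau^p=1/s$. By \eqref{cube} and Lemma~\ref{lem:patch}, the patch $v_n$ satisfies
\[
|\{v_n\ne u_n\}|\le Cs,\qquad\hd(J_{v_n})\le C,\qquad|\E v_n|^p\le C/s .
\]
As $|D_n|\le s$, the strains $\E v_n$ are bounded in $L^p$. Theorem~\ref{thm:cc} provides $(P_j)$, $a_n^j$ and $u\in GSBD^p(B_{1/4})$ with $u_n-\sum a_n^j\chi_{P_j}\to u$ in measure.

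For $i\neq j$ we may assume that $a_n^i-a_n^j$, divided by its norm, converges to a nonzero rigid motion. The zero set of the limit is $\hd$-negligible. So for $\hd$-a.e.\ $x$ and large $n$
\begin{equation}\label{diverge}
|\nabla(a_n^i-a_n^j)|\le C_{x,i,j}|(a_n^i-a_n^j)(x)|\to\infty .
\end{equation}

\textbf{Step 2: blow-up.} The set $S=B_{1/4}\cap(J_u\cup\bigcup_j\partial^*P_j)$ is rectifiable and has finite measure. By the standard density theorems and \cite[Theorem 4.17]{AFP}, $\hd$-a.e.\ $x$ satisfies $\int_{B_r(x)}|\E u|^p=o(r^{d-1})$ and one of the following:
\begin{itemize}
\item $x\notin S$, $\hd(S\cap B_r(x))=o(r^{d-1})$, and some $P_j$ has density one at $x$;
\item $x\in S$, $S$ has an approximate tangent plane at $x$ with normal $\nu$, $u$ has traces $u^\pm$, the two half-spaces are asymptotically filled by sets $P_{j^\pm}$, and either $j^+\ne j^-$ or $u^+\ne u^-$.
\end{itemize}
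If $x\in\partial G$, we may also assume that $\partial G$ is differentiable at $x$, and tangent to $S$ if $x\in S$.

Apply Lemma~\ref{lem:trunc}, with an arbitrarily small $\tau$, to $r^{-1/p'}u(x+r\,\cdot)$. We do so on a large ball in the first case, and on its intersections with $\{\pm y\cdot\nu>\tau\}$ in the second. It follows that, as $r\to0$, these fields approach in measure on $B_2$ a rigid motion, respectively one rigid motion on each half-ball, depending on $r$. Given $r_k\to0$, Lemma~\ref{lem:blow} therefore applies to the rescalings of $\uu_{n_k}$, whenever $n_k\to\infty$ fast enough. At points of $\partial G$ only one side matters, and a single rigid motion suffices. Thus, for $\hd$-a.e.\ $x$,
\begin{align}
m(\overline B_r(x))&=o(r^{d-1})&&\text{if }x\notin S\cap G,\label{zero}\\
m(\overline B_r(x))&\le2|B'_r|+o(r^{d-1})&&\text{if }x\in S\cap G.\label{two}
\end{align}

In the case \eqref{two}, consider in $B_r(x)$ the triple $(a,b,\nu)$ with
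\[
2a=a_n^{j^+}+a_n^{j^-}+u^++u^-,\qquad2b=(a_n^{j^+}-a_n^{j^-})(x)+u^+-u^- .
\]
Let first $n\to\infty$ and then $r\to0$. By \eqref{diverge} the triple is admissible, and its phases differ from the two half-balls by $o(r^d)$. By \eqref{two} and the monotonicity of $\varphi$, the first term of \eqref{flat} is $o(r^{d-1})$. By \eqref{calib} we have $\mu_n(B_r(x))\ge2|B'_r|-o(r^{d-1})$, and then \eqref{two} gives $\int_{B_r(x)}\xi_n^p=o(r^{d-1})$. Hence
\begin{equation}\label{flatpoint}
\limsup_nY^1_n(B_r(x))=o(r^{d-1}).
\end{equation}

\textbf{Step 3: covering.} Let $\delta>0$. We cover the exceptional $\hd$-null subset of $\overline B_{c_0}$ by cores of balls with $\sum r_j^{d-1}\le\delta$.

At a point satisfying \eqref{flatpoint}, choose a small $r$ with
\[
\limsup_nY_n(B_r(x))\le\delta\,\hd(S\cap B_{c_0r/2}(x)).
\]

At a point satisfying \eqref{zero}, put $\bar m=m+\mathcal L^d$. Since $\bar m(B_r(x))\ge cr^d$, there are arbitrarily small $r$ with $\bar m(\overline B_r(x))\le C\bar m(B_{c_0r/2}(x))$. For one such small $r$ and all large $n$, Lemma~\ref{lem:small} applies after rescaling, with $y=Cr^{1-d}\bar m(\overline B_r(x))$. So $B_r(x)$ has a refinement, independent of $n$, with total excess at most $C\delta\,\bar m(B_{c_0r/2}(x))$.

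Apply Besicovitch's theorem to the balls $\overline B_{c_0r/2}(x)$, and extract by compactness a finite covering of $\overline B_{c_0}$ by cores. Replace the balls of the last kind by their refinements. The upper limit of the total excess is at most $C\delta(1+\hd(S)+\bar m(B_{1/2}))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Suppose that $\uu_n$ is a counterexample for $N=n$, and let $y_n=Y_n(B_1)\in(0,1]$. Then $\omega_n\le y_n^3/n$. Along a subsequence, one of three cases occurs. If $\inf y_n>0$, we use Lemma~\ref{lem:any}. If $y_n=Y^0_n(B_1)\to0$, we use Lemma~\ref{lem:small}. If $y_n=Y_n^1(B_1)\to0$, we use Lemma~\ref{lem:flat} with $X_n=2y_n$. In each case a refinement with a fixed number of balls and fixed radii has total excess at most $y_n/2$ for large $n$. This is a contradiction.
\end{proof}

\section{Polyhedral approximation}\label{sec:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
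We may assume $\delta$ small, since otherwise $w=0$ will do. Denote the given configuration by $\uu^0$. Set
\[
\Lambda=1/\delta,\qquad J=\delta^{-A_1},\qquad s\in[\tfrac12\delta J^{-2},\delta J^{-2}]\text{ a power of }2,\qquad\omega=s^3J^{-d},
\]
where $A_1=A_1(d,N)$ is fixed in Step 2. We take $A$ so large that $\delta^A\le\omega$.

\textbf{Step 1: selection of a quasiminimizer.} On the configurations with defect at most $\omega$, consider the functional $\mathcal F(\uu)/\beta+\Lambda|\{u\ne u^0\}|$. Choose $\uu$ whose value is within $\omega$ of the infimum and does not exceed the value at $\uu^0$. Then $\mathcal F(\uu)\le\mathcal F(\uu^0)$ and $|\{u\ne u^0\}|\le C\delta$, so it suffices to approximate $\uu$.

Given $v$ and $\psi$, let $V=\{\psi>t\}$ and compare $\uu$ with
\[
\big(v\chi_V+u\chi_{\Omega\sm V},\ E\sm V,\ D\sm(\Delta\cap V)\big).
\]
This does not increase the defect. For a.e.\ $t$ the set $V$ is smooth, and the new surface measure has mass at most $\mu(\Omega\sm V)+2\hd(J_v\cap V)+2\hd(\Delta\cap\partial V)$. The volume terms change only on $\Delta\cap V$. Using \eqref{W} and integrating over $t\in(0,1)$, we obtain \eqref{QM}.

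\textbf{Step 2: iteration.} Cover $(\Omega)_\delta$ by the cores of $O(\delta^{-d})$ balls of radius $\delta$ with bounded overlap. Their total excess is at most $C$, as one sees from $Y^0$. We perform $k=\lceil|\log_2\delta|\rceil$ rounds of the following operation. A ball of radius $r$ with $Y\le N^{1/3}sr^{d-1}$ is set aside. Every other ball is replaced by the refinement given, after rescaling, by Proposition~\ref{prop:decay}.

There are never more than $C\delta^{-d}N^k$ balls, and their radii are at least $\delta N^{-k}$. We fix $A_1$ so that the first number is at most $J$ and the second at least $1/J$. Then $\omega r^{-d}\le s^3$, so the proposition is indeed applicable. Let $B^j$ be the final balls, including those set aside, and let $r_j$ be their radii. Put $Y_j=2Y(B^j)+sr_j^{d-1}$. Then
\begin{equation}\label{total}
\sum_jY_j\le C2^{-k}+CJs\le C\delta .
\end{equation}

\textbf{Step 3: local models.} Let $X_j=r_j^{1-d}Y_j\ge s$, and let $\hat B^j$ be the concentric ball of radius $4c_0r_j$. We define a closed set $K_j$ and a field $v_j$ on $\hat B^j$, which is $Cr_j^{-1/p}$-regular off $K_j$.

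If $X_j>X_0$, we take $v_j=0$ and $K_j=\emptyset$. If $X_j\le X_0$ and $Y^0(B^j)<Y_j$, we take $K_j=\emptyset$ and the field of Lemma~\ref{lem:trunc} with $\tau=r_j^{-1/p}$.

Otherwise $Y^1(B^j)<Y_j$. We use Lemma~\ref{lem:lip} and \eqref{twophase} with $\tau=1$, and scale back to $B^j$. On a regular triangulation of mesh $s$, let $\tilde g$ be the piecewise affine function whose nodal values are the local averages of $g$. Then $|\tilde g-g|\le Cs$, $|\nabla\tilde g|\le C$ and, by Poincar\'e's inequality, $\int|\nabla\tilde g|^2\le CY_j$. We let $K_j$ be the graph of $\tilde g$, and $v_j=w^\pm$ on its two sides.

In all cases the set
\[
\Delta_j=\hat B^j\cap\big(\{x\in\Omega:v_j\ne u\}\cup(K_j\cup\partial\Omega)_{5\sqrt ds}\big)
\]
has measure at most $Cr_jY_j+Csr_j^{d-1}$. By \eqref{total},
\begin{equation}\label{sumdelta}
\sum_j|\Delta_j|/r_j\le C\delta .
\end{equation}
Let $Q$ be a cube contained in the concentric ball of radius $2c_0r_j$. The simplices of $K_j$ meeting $Q$ have total area at most $CY_j$ plus the area of their projection. Over this projection the graphs in Lemma~\ref{lem:lip}(c) lie within $Cs$ of $Q$. Therefore
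\begin{equation}\label{area}
2\sum_{S\subset K_j,\ S\cap Q\ne\emptyset}\hd(S)\le\mu((Q)_{Cs})+CY_j .
\end{equation}

\textbf{Step 4: patching.} Consider the dyadic cubes translated by $z\in[0,1]^d$. For each $j$ take those of diameter in $(c_0r_j/2,c_0r_j]$ which meet the core of $B^j$. Keep the maximal cubes $Q$ of this family, each with an index $j(Q)$ from which it arises. They tile a neighbourhood of $\overline\Omega$, and each index is used at most $C$ times. To the dyadic cubes $q\subset Q$ of side $s$ assign the field $v_{j(Q)}$, indexed by $Q$. Let $w$ be the patch on $\Omega$, with reference field $u$ and $\tau=CJ^{1/p}$.

Let $\Gamma_j$ be the $Cs$-neighbourhood of the faces of the dyadic grid used for $B^j$, and let $\Gamma$ be the largest of these sets. Then $|\Gamma\cap\Omega|\le CsJ$. A given point lies in $\Gamma_j$ for a proportion at most $Cs/r_j$ of the translations. By \eqref{sumdelta} we can thus choose $z$ with
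\[
\sum_j|\Delta_j\cap\Gamma_j|\le Cs\delta,\qquad\mu(\Gamma)\le CsJ\le C\delta .
\]
If $q\subset Q$ contributes to $R$, then $5q\subset\Gamma_{j(Q)}$ and $|5q\cap\Delta_{j(Q)}|\ge s^d$. So there are at most $C\delta s^{1-d}$ such cubes.

We take as simplices $S_i$ those of $K_{j(Q)}$ which meet $Q$, for all $Q$, together with a triangulation of the faces of the cubes forming $R$. By Lemma~\ref{lem:patch}, $w$ is polyhedral of complexity $CJs^{1-d}$. By \eqref{area} and \eqref{total},
\[
2\sum_i\hd(S_i)\le\mu(\Omega)+C\mu(\Gamma)+C\delta\le\mu(\Omega)+C\delta .
\]
On $Q\sm\Gamma$ we have $w=v_{j(Q)}$, which equals $u$ outside $\Delta_{j(Q)}$. Hence $|\{w\ne u\}|\le C\delta$, and by \eqref{W}
\[
\int_\Omega W(x,\E w)-\int_{\Omega\sm D}W(x,\E u)\le C\sum_j\frac{|\Delta_j|}{r_j}+CJ\big(|\Gamma\cap\Omega|+|D|\big)\le C\delta .
\]
This proves the first assertion.

\textbf{Step 5: the bound on $w$.} The field $w$ is built from at most $2J$ regular fields, each uniformly within $C$ of a rigid motion. If two of them are used at the same point of $\Omega\sm(K\cup R)$, their rigid motions differ by at most $C/s$ on $\Omega$, by Lemma~\ref{lem:patch}. By connectedness, on each component of $\Omega\sm K$ the field $w$ either vanishes or is within $H=CJ/s$ of one of these rigid motions $a$.

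We subtract $a$ on the component whenever $\|a\|_{L^\infty(\Omega)}>HJ/\delta$. This does not change $F^\sharp$, and the new field is bounded by $2HJ/\delta$. Within $\{|w|\le1/\delta\}$, the change is confined to at most $2J$ sets $\{|a|\le2H\}\cap\Omega$. Each has measure at most $C\delta/J$, since $a$ is affine. We conclude by enlarging $A$.
\end{proof}

\section{Estimate from below}\label{sec:below}

\begin{prop}\label{prop:below}
There is $\gamma_1>0$ such that, if $G_\e(u)\le M$ and $\e$ is small, there is a configuration $\uu=(u\chi_{\Omega\sm E},E,D)$ with defect at most $C\e^{\gamma_1}$ and $\mathcal F(\uu)\le G_\e(u)+C\e^{\gamma_1}$.
\end{prop}

\begin{proof}
Write $W$ for $W(x,\E u(x))$, and let $\theta$ be small. We shall find $E\subset D$ with
\begin{equation}\label{goal}
\begin{gathered}
(1-C\theta^\sigma)\Big(\alpha\int_{\Omega\sm D}W+\beta\hd(\partial^*E\cap\Omega)\Big)\le G_\e(u),\\
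|D|\le C\e\theta^{-2},\qquad\int_{\Omega\sm E}W\le C\theta^{-d-1}.
\end{gathered}
\end{equation}
The statement then follows from H\"older's inequality, with $\theta$ a small power of $\e$.

\textbf{Step 1: the non-local energy.} Let $I_r(x)=\e|B_\e|^{-1}\int_{B_r(x)\cap\Omega}W$. Then $F_\e(u)\ge\frac1\e\int_\Omega f(I_\e)$, and $f(t)\ge c\min\{t,1\}$. Consider the disjoint sets
\[
S_-=\{x\in\Omega:I_\e\le\theta\},\qquad S_+=\{x\in\Omega:I_\e\ge1/\theta\},
\]
and let $K=\{x\in\overline\Omega:I_{\theta\e}(x)\ge1/\theta\}$. We have $\Omega\cap(K)_{(1-\theta)\e}\subset S_+$. By the coarea formula and \eqref{f}, for some $\rho<(1-\theta)\e$ the set $E=\Omega\cap(K)_\rho$ satisfies
\[
(1-\theta)(\beta-C\theta^\sigma)\,\hd(\partial^*E\cap\Omega)\le\frac1\e\int_{S_+}f(I_\e).
\]
Let $D=E\cup\{y\in\Omega:|B_\e(y)\sm S_-|>\theta|B_\e|\}$. Since $|(\Omega)_\e\sm S_-|\le C\e/\theta$, we have $|D|\le C\e\theta^{-2}$. By \eqref{f} and Fubini's theorem,
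\[
(1-\theta)(\alpha-C\theta^\sigma)\int_{\Omega\sm D}W\le\frac1\e\int_{S_-}f(I_\e).
\]

For the last estimate in \eqref{goal}, take a maximal $\theta\e$-separated set of points $x_i\in\Omega\sm K$, and let $t_i=I_{\theta\e}(x_i)<1/\theta$. The sets $\Omega\cap B_{\theta\e/2}(x_i)$ are disjoint and have measure at least $c(\theta\e)^d$. On them $f(I_\e)\ge f(t_i)\ge c\theta t_i$. Therefore
\[
M\ge c\,\theta^{d+1}\e^{d-1}\sum_it_i\ge c\,\theta^{d+1}\int_{\Omega\sm K}W .
\]

\textbf{Step 2: the phase-field energy.} Let $v$ be a minimizer in the definition of $AT_\e(u)$. By Young's inequality and the coarea formula, the last two terms of the energy are at least $\beta\int_0^12(1-t)\hd(\Omega\cap\partial^*\{v<t\})\dd t$. Since $\int_\theta^{1-\theta}2(1-t)\dd t=1-2\theta$, \eqref{goal} holds with $D=\{v<1-\theta\}$ and $E=\{v<t\}$, for a suitable $t\in(\theta,1-\theta)$.
\end{proof}

\section{Estimate from above and conclusion}\label{sec:above}

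For a polyhedral field of complexity $T\ge1$, Steiner's formula gives
\begin{equation}\label{steiner}
|(K)_r\cap(\Omega)_1|\le2r\sum_i\hd(S_i)+CTr^2\qquad\text{for all }r>0 .
\end{equation}

\begin{prop}\label{prop:above}
Let $w$ be polyhedral of complexity $T$ with $F^\sharp(w)\le M$, let $u_0$ be Lipschitz, and let $\e T^p$ be small. For $AT_\e$ with $k_\e>0$ assume also $|w|\le T$. There is $u_\e\in W^{1,p}(\Omega;\R^d)$, equal to $u_0$ on $\{w=u_0\}$, with
\[
G_\e(u_\e)\le F^\sharp(w)+CT^{p+1}\e^{\sigma/(2p)},\qquad|\{u_\e\ne w\}|\le CT\e .
\]
\end{prop}

\begin{proof}
Let $\rho=\e^{1+\sigma/(2p)}$ and $u_\e=\eta w+(1-\eta)u_0$, where $\eta=0$ on $(K)_{\rho/2}$, $\eta=1$ outside $(K)_\rho$, and $|\nabla\eta|\le C/\rho$.

For $F_\e$ we use $f\le\beta$ and \eqref{steiner} on $(K)_{\e+\rho}$. Elsewhere the argument of $f$ is at most $C\e T^p$. So the points of $(\partial\Omega)_\e$ contribute at most $C\e T^p$. By \eqref{f} and Fubini's theorem, the remaining points contribute at most $(\alpha+C(\e T^p)^\sigma)\int_\Omega W(x,\E w)$.

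For $AT_\e$ we take $v=1-\exp(-(\dist(\cdot,K)-\rho)_+/\e)$, which vanishes on $(K)_\rho$. By \eqref{steiner}, the last two terms of the energy are at most
\[
\frac{4\beta}{\e^2}\int_0^\infty e^{-2t/\e}|(K)_{\rho+t}\cap\Omega|\dd t\le2\beta\Big(1+\frac{2\rho}\e\Big)\sum_i\hd(S_i)+CT\e .
\]
The term containing $k_\e$ is at most $Ck_\e T^{p+1}\rho^{1-p}\le CT^{p+1}\e^{\sigma/2}$.
\end{proof}

\begin{lem}\label{lem:bc}
In the setting of Theorem~\ref{thm:dir}, let $w$ be polyhedral of complexity $T$, with $|w|\le T$, $F^\sharp(w)\le M$ and $|\{w\ne u_0\}\sm U|\le M\delta$. For $\delta$ small there is a polyhedral field $w'$, equal to $u_0$ on $\Omega\sm U$, with $F^\sharp(w')\le F^\sharp(w)+C\delta^{1/(2p)}$. Its complexity and its supremum are at most $C(T^p/\delta)^d$.
\end{lem}

\begin{proof}
We may assume that $U_2$ is star-shaped with respect to a ball centred at $0$. Its Minkowski functional $\varrho$, seen as a function on $\R^d$, is Lipschitz, and $U=\Omega\cap\{\varrho<1\}$. Let $s=\delta T^{-p}$. By \eqref{steiner}, the set
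\[
\Delta=(\{w\neq u_0\}\sm U)\cup\big((K\cup\partial\Omega)_{5\sqrt ds}\cap(\Omega)_1\big)
\]
has measure at most $C\delta$. Choose $t\in(\sqrt\delta,2\sqrt\delta)$ so that the layer $\{|\varrho-1-t|<Cs\}$ meets $\Delta$ in measure at most $Cs\sqrt\delta$.

Assign $w$ to the cubes of side $s$ centred in $\{\varrho<1+t\}$ and $u_0$ to the others. Let $\tilde w$ be the patch, with reference field $u_0$ and $\tau=CT$. At most $C\sqrt\delta s^{1-d}$ cubes form $R$, and the elastic energy in the layer is at most $CT^ps$. Hence $F^\sharp(\tilde w)\le F^\sharp(w)+C\sqrt\delta$. Moreover $\tilde w=u_0$ near $\{\varrho\ge\lambda\}$, where $\lambda=1+3\sqrt\delta$.

Let $H$ be the linear map which multiplies the last $l$ coordinates by $\lambda$, and let $H^*v=H\,v\circ H$. Then $\E(H^*v)=H(\E v\circ H)H$. Set $w'=u_0$ on $\Omega\sm U$, and
\[
w'=H^*\tilde w+\Big(1-\frac{1-\varrho}{\sqrt\delta}\Big)_+(u_0-H^*u_0)\qquad\text{on }U .
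\]
There is no jump on $\Omega\cap\partial U$, and $H^{-1}$ does not increase the area of the simplices. The last term has bounded gradient and is supported in a set of measure $C\sqrt\delta$. By convexity, $|W(Z)-W(Z')|\le C(1+|Z|+|Z'|)^{p-1}|Z-Z'|$. The energy estimate now follows from a change of variables and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rate} and~\ref{thm:dir}]
It suffices to consider small $\e$. We take $\delta=\e^{\gamma_2}$, with $\gamma_2$ so small that $C\e^{\gamma_1}\le\delta^A$ and that the errors in Proposition~\ref{prop:above}, for the complexities that occur below, are positive powers of $\e$.

Theorem~\ref{thm:rate}(i) follows from Proposition~\ref{prop:below} and Theorem~\ref{thm:poly}. Theorem~\ref{thm:rate}(ii) follows from Theorem~\ref{thm:poly} and Proposition~\ref{prop:above} with $u_0=0$.

In Theorem~\ref{thm:dir} both infima are bounded, since $u_0$ is admissible. We apply the same two arguments to competitors which are minimal up to $\e$, using the bounded version of Theorem~\ref{thm:poly} and restoring the boundary datum by Lemma~\ref{lem:bc} right after it.
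\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
The densities $W(x/\e,\cdot)$ and $W_{\hom}$ satisfy \eqref{W} uniformly. By Theorem~\ref{thm:poly} we may assume, in both directions, that $u$ is polyhedral, with complexity $T$ a small negative power of $\e$. Let $h=\e^{1/3}$, let $\rho_h$ be a radial mollifier, and let $V=\Omega\sm(K\cup\partial\Omega)_{3h}$. Set $\tilde u=u+\eta(u*\rho_h-u)$, where $\eta=1$ on $V$, $\eta=0$ on $(K\cup\partial\Omega)_{2h}$ and $|\nabla\eta|\le C/h$. Then $|\tilde u-u|\le CTh$, $|\E\tilde u|\le CT$, $J_{\tilde u}=J_u$ and $|\Omega\sm V|\le CTh$.

Let $x\in V$ and $Z=\E\tilde u(x)$. By convex duality there is a periodic, symmetric, divergence-free field $S$, with $\|S\|_{L^{p'}}\le CT^{p-1}$, such that $W_{\hom}(Z)=\langle S\rangle:Z-\langle W^*(\cdot,S)\rangle$. Here brackets denote cell averages. Integrate the inequality
\[
W(y/\e,\E u(y))\ge S(y/\e):\E u(y)-W^*(y/\e,S(y/\e))
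\]
against $\rho_h(y-x)$. For any rigid motion $a$,
\[
\int(S(y/\e)-\langle S\rangle):\E u\,\rho_h(y-x)\dd y=-\int(S(y/\e)-\langle S\rangle):(u-a)\otimes\nabla\rho_h(y-x)\dd y .
\]
By Poincar\'e's inequality on each cell and Korn's inequality on $B_h(x)$, this is $O(T^p\e/h)$. The same error arises when $W^*$ is replaced by its average. Hence
\[
W_{\hom}(\E\tilde u)\le\rho_h*W(\cdot/\e,\E u)+CT^p\e/h\qquad\text{on }V,
\]
and $w=\tilde u$ proves the first assertion.

For the second one, take a grid of cubes of side $h'\approx\e^{2/3}$, made of periodicity cells. On each cube contained in $V$, add to $\tilde u$ the field $\e\phi(\cdot/\e)$, cut off in the outermost layer of cells. Here $\phi$ is a minimizer with zero mean in the cell formula for the value of $\E\tilde u$ at the centre of the cube. Since $|\nabla\E\tilde u|\le CT/h$ on $V$, the resulting field $w$ satisfies
\[
F^\e(w)\le F^{\hom}(\tilde u)+CT^{p+1}(h+h'/h+\e/h'),\qquad\|w-\tilde u\|_{L^1}\le CT\e .
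\]
Finally, $F^{\hom}(\tilde u)\le F^{\hom}(u)+CT^{p+1}h$ by Jensen's inequality.
\end{proof}

\end{document}
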